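\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asmp}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\pto}{\xrightarrow{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Attaining the Efficiency Bound for the Pareto Exponent\\ from Top Income Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much information a table of top income shares contains about the Pareto exponent $\alpha$. For every $\alpha>0$ and every sequence of tables covering $m\to\infty$ top earners, the table retains a fraction $J$ of the information in the $m$ individual incomes, where $J$ is the squared norm of an explicit spline projection. If $J$ stays away from zero, a one-step estimator is consistent under regular variation, asymptotically normal under the usual second-order condition, and efficient among all estimators. If $J\to0$, no estimator converges at rate $\sqrt m$. The minimum distance estimator of Toda and Wang turns out to be fully efficient when $1<\alpha\le2$, but it can be arbitrarily inefficient when $\alpha>2$.
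\end{abstract}

\section{Introduction}

The upper tail of the income distribution is commonly described by a power law, $P(Y>y)\approx Cy^{-\alpha}$. The Pareto exponent $\alpha$ measures inequality among the rich and enters the formula for the optimal top tax rate \citep{Saez2001}. Given the $m$ largest incomes, one can use the estimator of \citet{Hill1975}, whose standard error is about $\alpha/\sqrt m$. Long historical series, however, report only the income shares of a few top percentiles \citep{PikettySaez2003,AtkinsonPiketty2010}. One would like to know how much precision tabulation destroys, and how to recover the rest.

One branch of the literature fits a parametric model of the whole distribution to grouped data by the method of moments; see for example \citet{Hajargasht2012}. The work closest to ours is \citet{TodaWang2021}, who estimate $\alpha$ from top shares alone. They prove that a minimum distance estimator is consistent and asymptotically normal, and that optimal weighting gives the smallest variance among minimum distance estimators. Their theorems assume an exact Pareto law with $\alpha>1$ and a fixed list of percentiles, and they discard the richest group. \citet{Lee2022} apply the method to a century of U.S.\ tax tables.

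These results leave open whether some other estimator can do better. Asymptotic normality of the shares does not settle the question, because weak convergence says nothing about the information in the fine structure of their distribution. The score of a statistic is the conditional expectation of the full score \citep{LeCamYang1988,Pollard2013}, but here one must condition on ratios of sums of dependent, heavy-tailed order statistics.

In this paper we compute that conditional expectation asymptotically, for every $\alpha>0$ and with no restriction on the number or the sizes of the groups. We show that the table is locally asymptotically normal, with information $J$ times that of the individual data (Theorem \ref{thm:LAN}). We then obtain a dichotomy. Whenever $J$ is bounded away from zero, an explicit estimator attains the resulting bound, and its consistency and asymptotic normality require only an approximately Pareto tail (Theorems \ref{thm:consistent} and \ref{thm:normal}). When $J\to0$, the rate $\sqrt m$ is impossible (Corollary \ref{cor:bound}). With fixed percentiles the second case arises only for two shares and $\alpha\le2$, and there we find the optimal rate (Proposition \ref{prop:two}).

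Our method rests on two observations. First, each log ratio of adjacent group incomes is approximately a weighted sum of independent exponential spacings, and the weights span a space of splines. This identifies what can be learned from the table. Second, in any direction orthogonal to that space, the latent incomes can be moved without changing the table at all. Integrating by parts along this motion shows that nothing else can be learned.\footnote{Several ingredients are borrowed. Combining integration by parts with Stein's equation is the idea of \citet{NourdinPeccati2009}. Lemma \ref{lem:var} adapts the decay argument for spline projections of \citet{Demko1977} and \citet{CrouzeixThomee1987}. One-step estimation from a rounded pilot is Le Cam's device, and the proof of Proposition \ref{prop:two} follows Gnedenko's proof of the local limit theorem.}

\section{Sums of order statistics}\label{sec:sums}

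In this section we define the number $J$ and describe the joint behavior of the group incomes. Longer proofs are in Appendix \ref{sec:proof}.

Let $Y_1,\dots,Y_n$ be i.i.d.\ positive random variables with distribution function $F$ and order statistics $Y_{(1)}\ge\dots\ge Y_{(n)}$. A table consists of ranks $0=m_0<m_1<\dots<m_K=m\le n$, where $K\ge2$, and the income shares $S_k$ of the top $m_k$ earners. Set $S_0=0$ and
\[
T_k=\sum_{i=m_{k-1}+1}^{m_k}Y_{(i)},\qquad L_k=\log\frac{T_k}{T_{k+1}}=\log\frac{S_k-S_{k-1}}{S_{k+1}-S_k}.
\]
The vector $L=(L_1,\dots,L_{K-1})$ is equivalent to the ratios of the shares. When $m=n$ it is equivalent to the shares themselves; for $m<n$ see Proposition \ref{prop:levels}. We allow $F$, $K$, and the ranks to depend on $n$, and we assume throughout that $m\to\infty$.

Call $u_k=m_k/m$ the \emph{knots} and $G_k=(u_{k-1},u_k]$ the \emph{groups}, and let $\cP=\{u_0,\dots,u_K\}$. Write $\xi=1/\alpha$, and let $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L^2(0,1)$. A \emph{spline} is a continuous function $s$ on $(0,1]$ with $s(1)=0$ that, on each group, is an affine function of a primitive of $u^{-\xi}$. Let $H(\cP,\xi)$ be the space of square integrable functions $s(u)/u$ with $s$ a spline. This space grows when knots are added. To obtain a basis, define
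\[
f_k(u)=\frac{\int_{u_{k-1}}^uv^{-\xi}\,dv}{\int_{G_k}v^{-\xi}\,dv},\qquad
w_k=f_k1_{G_k}+(1-f_{k+1})1_{G_{k+1}},\qquad \phi_k(u)=\frac{w_k(u)}u.
\]
Then $H(\cP,\xi)$ is spanned by $\phi_2,\dots,\phi_{K-1}$, together with $\phi_1$ if and only if $\xi<1/2$. Sums over $k$ involving this basis omit $k=1$ when $\xi\ge1/2$.

Let $h=h(\cP,\xi)=\sum_k\lambda_k\phi_k$ be the orthogonal projection of the constant function $1$ on $H(\cP,\xi)$. Let $s(u)=uh(u)$ and $s(0)=0$, so that $\lambda_k=s(u_k)$. With $\gamma_k=\ip1{\phi_k}$ and the tridiagonal matrix $\Gamma_{jk}=\ip{\phi_j}{\phi_k}$, we have
\begin{equation}\label{eq:J}
\lambda=\Gamma^{-1}\gamma,\qquad J=J(\cP,\xi):=\|h\|^2=\ip1h=\gamma^\top\Gamma^{-1}\gamma\in[0,1].
\end{equation}

The next two lemmas control $h$ uniformly over all tables. Let $V(x)$ be the total variation of $s$ on $[0,x]$, and set $h=0$ beyond $1$.

\begin{lem}\label{lem:var}
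For each compact $\Xi\subset(0,\infty)$ there is a constant $C$ such that, for all $\cP$, $\xi\in\Xi$, and $x\in(0,1]$,
\[
V(x)\le C\left(x^{3/4}+x^{1/2}\|h\|_{L^2(x^2/4,\,2\sqrt x)}\right).
\]
\end{lem}

\begin{lem}\label{lem:stable}
Let $\xi_n,\xi_n'\to\xi>0$, $\delta_n\to0$, and $\cP_n\subset\cP_n'$. Suppose that each point of $\cP_n'\setminus\cP_n$ lies in $(0,\delta_n]$ or in a group of $\cP_n$ of length at most $\delta_n$. Then every subsequence has a further subsequence along which $h(\cP_n,\xi_n)$ and $h(\cP_n',\xi_n')$ converge in $L^2$ to the same limit.
\end{lem}

In particular, $\{h(\cP,\xi):\text{all }\cP,\ \xi\in\Xi\}$ is relatively compact in $L^2$, and $h(\cP,\xi)$ is continuous in $\xi$ uniformly in $\cP$. Lemma \ref{lem:var} then gives a bounded function $\varepsilon$, depending only on $\Xi$, such that
\begin{equation}\label{eq:V}
V(x)\le\sqrt x\,\varepsilon(x),\qquad\lim_{x\to0}\varepsilon(x)=0.
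\end{equation}

The following lemma says when $J$ is close to its extreme values. An empty maximum is zero.

\begin{lem}\label{lem:J}
\begin{enumerate}
\item[(i)] If $\alpha>2$, then $\liminf J>0$ if and only if $\liminf u_{K-1}>0$.
\item[(ii)] If $\alpha\le2$, then $\liminf J>0$ if and only if
$\liminf\max_{1\le k\le K-2}\min\{u_k,1-u_k\}>0$.
\item[(iii)] $J\to1$ if and only if $\max_k(u_k-u_{k-1})\to0$.
\end{enumerate}
\end{lem}

Next we state the assumptions on the tail. Let $Q(u)=F^{-1}(1-u)$ and $p=m/n$, and fix any $\kappa>1$. For $0<v<\min\{\kappa,1/p\}$, measure the departure from the Pareto law by
\[
\zeta_n(v)=\log\frac{Q(pv)}{Q(p)}+\xi\log v.
\]

\begin{asmp}\label{a:1}
$\sup_v|\zeta_n(v)|/(1+|\log v|)\to0$.
\end{asmp}

\begin{asmp}\label{a:2}
There is a continuous function $z$ on $(0,\kappa]$ such that $v^{1/8}z(v)$ is bounded and $\sup_vv^{1/8}|\sqrt m\,\zeta_n(v)-z(v)|\to0$.
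\end{asmp}

If $F$ is Pareto on its top $\kappa p$ fraction, both assumptions hold with $\zeta_n=z=0$. If $F$ is fixed, $1-F$ is regularly varying with index $-\alpha$, and $p\to0$, Assumption \ref{a:1} is Potter's inequality. Suppose in addition that the second-order condition
\begin{equation}\label{eq:2RV}
\lim_{t\to0}\frac{\log Q(tv)-\log Q(t)+\xi\log v}{A(t)}=\frac{v^{-\rho}-1}\rho
\end{equation}
holds for some $\rho\le0$, and that $\sqrt mA(p)\to\theta\in\mathbb R$. After replacing $A$ by an equivalent function, the error in \eqref{eq:2RV} is $o(v^{-\rho-1/8})$ uniformly in $v\le\kappa$ \citep[Theorem B.2.18]{deHaanFerreira2006}. Hence Assumption \ref{a:2} holds with $z(v)=\theta(v^{-\rho}-1)/\rho$.

Write $Y_{(i)}=Q(U_i)$, where $U_1<\dots<U_n$ are uniform order statistics. By R\'enyi's representation, the variables $E_i=i\log(U_{i+1}/U_i)$ are i.i.d.\ standard exponential, and $E_1,\dots,E_{j-1}$ are independent of $(U_j,\dots,U_n)$. For $g\in L^2$ define
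\[
\Delta_n(g)=\sqrt m\sum_{i=1}^{m-1}(E_i-1)\int_{(i-1)/m}^{i/m}g(u)\,du.
\]
Then $\E\Delta_n(g)^2\le\|g\|^2$. Approximating by continuous functions shows that $\Delta_n(g)\dto N(0,\|g\|^2)$ for every $g\in L^2$. The Pareto counterpart of $L_k$ is
\[
\ell_k(\xi)=\log\frac{\int_{G_k}u^{-\xi}\,du}{\int_{G_{k+1}}u^{-\xi}\,du},\qquad\text{and}\qquad\ell_k'(\xi)=-\int\log u\,dw_k=\gamma_k.
\]

\begin{lem}\label{lem:linear}
Suppose that Assumption \ref{a:2} holds and $\xi_n=\xi+O(m^{-1/3})$ is nonrandom. Let $g_n=\sum_kc_k\phi_k\in H(\cP,\xi_n)$ be a relatively compact sequence in $L^2$ whose splines $\sigma_n(u)=ug_n(u)$ satisfy \eqref{eq:V}. Then
\[
\sqrt m\sum_kc_k(L_k-\ell_k(\xi_n))=\xi\Delta_n(g_n)+\int z\,d\sigma_n-\sqrt m(\xi_n-\xi)\ip1{g_n}+o_p(1).
\]
\end{lem}

Thus the table reveals $\Delta_n(h)$. The next lemma, which is the key step, shows that it reveals nothing about $\Delta_n(1-h)$. Throughout, $Z$ is standard normal.

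\begin{lem}\label{lem:indep}
If $F$ is Pareto, then for every bounded Lipschitz function $\psi$,
\[
\E\left|\E[\psi(\Delta_n(1-h))\mid L]-\E\psi(\sqrt{1-J}\,Z)\right|\to0.
\]
\end{lem}

\section{Efficient estimator}\label{sec:est}

We estimate $\xi$ in two steps. Let $b=u_{K-1}$. For a knot $a=u_j<b$, let $\bar\xi(a)$ be the unique solution $x$ of
\begin{equation}\label{eq:pilot}
\frac{S_{K-1}-S_j}{S_K-S_{K-1}}=\frac{\int_a^bu^{-x}\,du}{\int_b^1u^{-x}\,du}.
\end{equation}
For $a=0$ this reads $S_{K-1}/S_K=b^{1-x}$, which defines the familiar \emph{simple estimator} from two shares \citep{AtkinsonPiketty2010}. Take $\bar\xi=\bar\xi(0)$ if $\bar\xi(0)\le1/2$ or $K=2$. Otherwise take $\bar\xi=\bar\xi(a)$, where $a$ maximizes $\min\{a,1-a\}$ among $u_1,\dots,u_{K-2}$. Round $\bar\xi$ up to a positive multiple $\tilde\xi$ of $m^{-1/3}$, and set
\begin{equation}\label{eq:est}
\widehat\xi=\tilde\xi+\frac1{J(\cP,\tilde\xi)}\sum_k\lambda_k(\tilde\xi)\left(L_k-\ell_k(\tilde\xi)\right),\qquad\widehat\alpha=1/\widehat\xi.
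\end{equation}
The correction is omitted if $J(\cP,\tilde\xi)=0$. Below, $h$, $s$, and $J$ without arguments are evaluated at the true $\xi$.

\subsection{Asymptotic theory}

\begin{lem}\label{lem:pilot}
Let $\liminf J>0$. Then $\bar\xi\pto\xi$ under Assumption \ref{a:1}, and $\bar\xi-\xi=O_p(m^{-1/2}\log m)$ under Assumption \ref{a:2}.
\end{lem}

\begin{thm}[Consistency]\label{thm:consistent}
Let $\alpha>0$ and $\liminf J>0$. Under Assumption \ref{a:1}, $\widehat\alpha\pto\alpha$.
\end{thm}

\begin{thm}[Asymptotic normality]\label{thm:normal}
Let $\alpha>0$ and $\liminf J>0$. Under Assumption \ref{a:2},
\[
\sqrt{mJ}\left(\frac{\widehat\alpha}\alpha-1\right)+\frac\alpha{\sqrt J}\int z\,ds\dto N(0,1).
\]
The bias term vanishes if $z=0$. Under \eqref{eq:2RV}, $\int z\,ds=\theta\int_0^1u^{-\rho}h(u)\,du$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:pilot}, with probability tending to one $\tilde\xi$ is one of the three grid points nearest to $\xi$. We may therefore replace it by a nonrandom $\xi_n=\xi+O(m^{-1/3})$. Apply Lemma \ref{lem:linear} to $g_n=h(\cP,\xi_n)$. Since $\ip1{g_n}=J(\cP,\xi_n)$, the pilot error cancels in \eqref{eq:est}, leaving
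\[
\sqrt m\,J(\cP,\xi_n)(\widehat\xi-\xi)=\xi\Delta_n(g_n)+\int z\,d\sigma_n+o_p(1).
\]
Lemma \ref{lem:stable} gives $\|g_n-h\|\to0$. Also $\int z\,d(\sigma_n-s)\to0$: by \eqref{eq:V} we may approximate $z$ by a smooth function that vanishes near $0$, and then integrate by parts. By compactness, $\Delta_n(h)/\sqrt J\dto N(0,1)$. The delta method completes the proof, and the last formula is an integration by parts.
\end{proof}

\subsection{Efficiency bound}

Let $\alpha_t=\alpha(1-t/\sqrt m)$, and let $\mathbb P_{n,t}$ be the law of $L$ when $F$ is Pareto with exponent $\alpha_t$. It does not depend on the scale of $F$.

\begin{thm}[Local asymptotic normality]\label{thm:LAN}
For every $\alpha>0$, every sequence of tables, and every bounded sequence $t=t_n$, we have under $\mathbb P_{n,0}$
\begin{equation}\label{eq:LAN}
\log\frac{d\mathbb P_{n,t}}{d\mathbb P_{n,0}}=t\Delta_n(h)-\frac{t^2}2J+o_p(1).
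\end{equation}
\end{thm}

\begin{cor}[Efficiency]\label{cor:bound}
Let $a_n$ be any estimator based on $L$.
\begin{enumerate}
\item[(i)] If $\liminf J>0$, then for every continuous nondecreasing loss $w:[0,\infty)\to[0,\infty)$,
\[
\lim_{c\to\infty}\liminf_{n\to\infty}\sup_{|t|\le c}\E_{n,t}\,w\left(\frac{\sqrt{mJ}}\alpha|a_n-\alpha_t|\right)\ge\E w(|Z|).
\]
For bounded $w$, equality holds with $a_n=\widehat\alpha$.
\item[(ii)] If $J\to0$, then for every $c>0$ and $t>2c/\alpha$,
\[
\mathbb P_{n,0}(\sqrt m|a_n-\alpha|\le c)+\mathbb P_{n,t}(\sqrt m|a_n-\alpha_t|\le c)\le1+o(1).
\]
\end{enumerate}
\end{cor}

\begin{proof}
(i) In the parameter $\tau=t\sqrt J$, the log likelihood ratio is $\tau Z_n-\tau^2/2+o_p(1)$ with $Z_n\dto N(0,1)$. For such experiments the H\'ajek--Le Cam theorem \citep[Theorem 3.11.5]{vdVW1996} bounds the local minimax risk for $\tau$ below by $\E w(|Z|)$, which is the claim. Along any $t_n\to t$, the Pareto laws with exponents $\alpha_{t_n}$ satisfy Assumption \ref{a:2} with $z(v)=-\xi t\log v$, so $\int z\,ds=\xi tJ$. Theorem \ref{thm:normal} then gives $\sqrt{mJ}(\widehat\alpha-\alpha_{t_n})/\alpha\dto N(0,1)$.

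(ii) The likelihood ratio tends to $1$ in probability, so $\mathbb P_{n,t}-\mathbb P_{n,0}\to0$ in total variation. The two events are disjoint.
\end{proof}

When $m<n$, the shares also involve total income. The next proposition shows that this does not help if only the tail is known to be Pareto. Neither does observing incomes in currency units.

\begin{prop}[Levels and total income]\label{prop:levels}
Let $\liminf J>0$ and $\limsup\kappa p<1$. There are distributions $F_{n,t}$, Pareto with exponent $\alpha_t$ on their top $\kappa p$ fraction for large $n$, under which the law of $(T_1,\dots,T_K,\sum_iY_i)$ satisfies \eqref{eq:LAN}. Hence Corollary \ref{cor:bound}(i) holds along $F_{n,t}$ for all estimators based on these data.
\end{prop}

\subsection{Discussion and implementation}

The estimator requires one scalar equation solved at most twice, and one tridiagonal linear system whose entries are elementary integrals. When $z=0$, a 95\% confidence interval is $\widehat\alpha\pm1.96\,\widehat\alpha/(mJ(\cP,\tilde\xi))^{1/2}$. To first order, $\widehat\xi$ behaves like the kernel estimator of \citet{CDM1985} with kernel $h/J$, although it uses no individual incomes. Hill's estimator corresponds to $h=J=1$. By Lemma \ref{lem:J}(iii), tabulation is asymptotically costless exactly when every group is a vanishing fraction of the top $m$.

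We now return to fixed percentiles, $m_k=\lfloor np_k\rfloor$ with $0<p_1<\dots<p_K\le1$. Compute $J$ and $\lambda$ at the knots $p_k/p_K$, and let $J^0$ be \eqref{eq:J} with $\phi_1$ left out.

\begin{cor}[Minimum distance]\label{cor:TW}
Let $F$ be Pareto with $\alpha>1$ and let $K\ge3$. The optimally weighted estimator of \citet{TodaWang2021} has asymptotic variance $\alpha^2/(p_KJ^0)$ at rate $\sqrt n$, while $\widehat\alpha$ has $\alpha^2/(p_KJ)$. The former is efficient among all estimators based on $L$ if and only if $\lambda_1=0$, which always holds when $\alpha\le2$. For each $\alpha>2$, the ratio $J/J^0$ is unbounded over tables with three shares.
\end{cor}

\begin{proof}
Their statistic is a smooth invertible function of $(L_2,\dots,L_{K-1})$, and the optimal minimum distance variance is invariant under such transformations. Lemma \ref{lem:linear} applied to each $\phi_k$ shows that $\sqrt m(L_k-\ell_k(\xi))_{k\ge2}$ is asymptotically normal with covariance $\xi^2(\Gamma_{jk})_{j,k\ge2}$. Since $\ell_k'=\gamma_k$, the variance formula follows. Next, $J^0=J$ if and only if $h$ lies in the span of $\phi_2,\dots,\phi_{K-1}$. Finally, let $K=3$, $\xi<1/2$, and $u_1\to1$. Then $J^0\le1-u_1\to0$ because $\phi_2$ vanishes on $G_1$, while $J\ge\gamma_1^2/\Gamma_{11}\to(1-2\xi)/(1-\xi)^2>0$.
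\end{proof}

By Lemma \ref{lem:J}, a table with fixed percentiles has $J>0$ unless $K=2$ and $\alpha\le2$. This exception matters in practice, because the simple estimator is usually applied with two shares and such exponents. Let $\ell^*$ be $\ell_1$ with the integral over $G_1$ started at $1/m$.

\begin{prop}[Two shares]\label{prop:two}
Let $K=2$, let $u_1$ converge to a point of $(0,1)$, and let $\alpha\le2$. Define
\[
\nu_m=\begin{cases}(m/\log m)^{1/2},&(\alpha=2)\\ m^{1-1/\alpha},&(1<\alpha<2)\\(\log m)^2,&(\alpha=1)\\ \log m.&(\alpha<1)\end{cases}
\]
Let $F$ be Pareto with exponent $1/\xi_t$, where $\xi_t=\xi+t/\nu_m$. For each $t$, the solution of $\ell^*(x)=L_1$ estimates $\xi_t$ with error $O_p(1/\nu_m)$, and so does the simple estimator if $\alpha>1$. No estimator based on $L_1$ has error $o_p(1/\nu_m)$ for both $t=0$ and $t=1$.
\end{prop}

\section{Information in standard tables}

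Table \ref{t:J} evaluates \eqref{eq:J} for percentiles reported by \citet{PikettySaez2003}. The four shares within the top 1\% retain about three quarters of the information in all the individual incomes of the top 1\%. For $\alpha=2$ and $n=10^6$ the implied 95\% confidence interval has length $0.09$, in agreement with the simulations of \citet{TodaWang2021}. When $\alpha>2$, the richest group adds little if it is tiny, and more if the table is coarse.

\begin{table}[!htb]
\centering
\caption{Fraction of information retained by top income shares.}\label{t:J}
\begin{tabular}{lcccc}
\toprule
&$\alpha=1.5$&$\alpha=2$&\multicolumn{2}{c}{$\alpha=3$}\\
Top percentiles&$J=J^0$&$J=J^0$&$J$&$J^0$\\
\midrule
0.01, 0.1, 0.5, 1&0.74&0.75&0.77&0.76\\
0.1, 0.5, 1&0.65&0.66&0.75&0.66\\
0.1, 1&0&0&0.24&0\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}

For every Pareto exponent and every sequence of tables, the single number $J$ decides whether estimation at rate $\sqrt m$ is possible and gives the smallest asymptotic variance when it is. The estimator \eqref{eq:est} attains that variance. With fixed percentiles, the optimal rate is now known in all cases. For other sequences of tables with $J\to0$, we have shown that the rate $\sqrt m$ fails but have not identified the slower optimal rate.

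\appendix
\section{Proofs}\label{sec:proof}

Positive constants $c,C$ may change from line to line. We use the following inverse inequality. If $I=[x,y]$ lies in the closure of a group, $0<x<y\le2x$, and $\sigma(u)=ug(u)$ is a spline, then
\begin{equation}\label{eq:inv}
\sup_I|\sigma|\le Cy(y-x)^{-1/2}\|g\|_{L^2(I)}.
\end{equation}
Indeed, take a primitive of $u^{-\xi}$ as the variable. The Jacobian varies by a factor of at most $2^\xi$ on $I$, and the squared supremum of an affine function is at most four times its mean square.

\begin{proof}[\bf Proof of Lemma \ref{lem:var}]
Choose $\epsilon>0$ with $(1+\epsilon)^{\max\{1,|\xi-2|\}}\le6/5$ on $\Xi$. Call $G_k$ \emph{narrow} if $u_k\le(1+\epsilon)u_{k-1}$ and \emph{wide} otherwise, so that $G_1$ is wide. Call $k\in\{1,\dots,K\}$ \emph{inner} if $k<K$ and both $G_k$ and $G_{k+1}$ are narrow, and \emph{outer} otherwise. Put $q_k=\lambda_k-u_k$.

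Let $k$ be inner. The normal equation is $\int(s-u)w_ku^{-2}\,du=0$. On $G_j$ for $j=k,k+1$, we have $s-u=q_{j-1}(1-f_j)+q_jf_j+e$ with $|e|\le|G_j|$. The density of $u^{-2}du$ with respect to $df_j$ is proportional to $u^{\xi-2}$, so it varies by a factor of at most $6/5$. Since $\int_0^1f(1-f)\,df=\frac12\int_0^1f^2\,df$, it follows that $\int w_k(1-w_k)u^{-2}\le\frac35\int w_k^2u^{-2}$. Therefore
\[
|q_k|\le a_k|q_{k-1}|+b_k|q_{k+1}|+g_k,\qquad a_k,b_k\ge0,\quad a_k+b_k\le3/5,
\]
where $g_k=2(|G_k|+|G_{k+1}|)$. For outer $k$ the same inequality holds with $a_k=b_k=0$ and $g_k=|q_k|$. Iterating gives
\[
|q_k|\le\frac52\sum_l\left(\frac35\right)^{|k-l|}g_l,
\]
where $l$ runs over the knots joined to $k$ by narrow groups only. For these knots $u_l/u_k\le(6/5)^{|k-l|}$, so $(3/5)^{|k-l|}\le(18/25)^{|k-l|}\min\{1,u_k/u_l\}$. Hence
\begin{equation}\label{eq:qsum}
\sum_{u_k\le2x}|q_k|\le C\sum_lg_l\min\{1,x/u_l\}.
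\end{equation}

Consider the knots in $(y/2,y]$, where $y=2^{-j}\le1$. The inner ones contribute at most $Cy$ to $\sum g_l$. The number of outer ones is bounded, because each is $1$ or an endpoint of a wide group. By \eqref{eq:inv} and $\lambda_K=0$, each has $g_l\le y+C\sqrt y\|h\|_{L^2(y/4,2y)}$. Thus \eqref{eq:qsum} is at most
\[
C\sum_{y=2^{-j}}\left(y+\sqrt y\,\|h\|_{L^2(y/4,2y)}\right)\min\{1,x/y\}.
\]
As $\|h\|\le1$, the first summands and the terms with $y<x^2$ or $y>\sqrt x$ total $O(x^{3/4})$. The rest is at most $C\sqrt x\|h\|_{L^2(x^2/4,2\sqrt x)}$.

Finally, $s$ is monotone on each group and $|\lambda_k-\lambda_{k-1}|\le|G_k|+|q_k|+|q_{k-1}|$, with $q_0=0$. If $x$ lies in a narrow group, this gives $V(x)\le2x+2\sum_{u_k\le2x}|q_k|$. If it lies in a wide group, we add $|s(x)|$, which by \eqref{eq:inv} is at most $C\sqrt x\|h\|_{L^2(x/2,2x)}$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:stable}]
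Let $h_n'=h(\cP_n',\xi_n')$ and $s_n'=uh_n'$. By Lemma \ref{lem:var} and Helly's theorem, along a subsequence $h_n'$ converges to some $h'\in L^2$, weakly in $L^2$ and strongly in $L^2(\delta,1)$ for each $\delta>0$. We claim that
\begin{equation}\label{eq:claim}
\operatorname{dist}(h',H(\cP_n,\xi_n))\to0.
\end{equation}
We may assume that $\cP_n$ converges in the Hausdorff metric to a closed set $\cP_\infty$. Let $b=\inf(\cP_\infty\setminus\{0\})$.

First suppose that $x_n\in\cP_n$ stays away from $0$. On $[x_n,1]$, the $(\cP_n,\xi_n)$-spline interpolating $s_n'$ at the knots differs from $s_n'$ by $o(1)$ in $L^2$. Indeed, the groups of length at most $\delta_n$ contribute at most $\delta_n$ times the squared variation of $s_n'$ to the squared norm. The other groups are not subdivided, and on them the functions $f_k$ for $\xi_n$ and $\xi_n'$ are uniformly close. Note also that changing the value of a spline at $x_n$ by $\eta$ changes $s/u$ by at most $|\eta|/\sqrt{x_n}$ in $L^2(x_n,1)$.

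\emph{Case $b=0$.} Take a small $a\in\cP_\infty\setminus\{0\}$ and knots $a_n\to a$. Let $g_n\in H(\cP_n,\xi_n)$ have a spline that vanishes on $(0,a_n]$ and equals $s_n'$ at the later knots. Bounding $|s_n'(a_n)|$ by Lemma \ref{lem:var} and using strong convergence away from $0$, we obtain
\[
\limsup\|g_n-h'\|\le C\left(a^{1/4}+\|h'\|_{L^2(0,2\sqrt a)}\right).
\]
Letting $a\to0$ proves \eqref{eq:claim}.

\emph{Case $b>0$.} Now $\cP_n$ has a group $(a_n,b_n]$ with $a_n\to0$ and $b_n\to b$, and $\cP_n'$ has no knot in $(\max\{a_n,\delta_n\},b_n)$. So on $(0,b)$ the function $uh'$ is an affine function of a primitive of $u^{-\xi}$. Since $h'\in L^2$, this forces
\begin{equation}\label{eq:gap}
uh'(u)=\beta(u/b)^{1-\xi}\ \text{on }(0,b),\qquad\beta=\lim s_n'(b_n),\qquad\beta=0\ \text{if }\xi\ge1/2.
\end{equation}
Let the spline of $g_n$ vanish on $(0,a_n]$ and equal $s_n'$ at the knots beyond $b_n$. At $b_n$ let it equal $s_n'(b_n)$ if $\xi<1/2$ and $0$ otherwise. Then $g_n\in H(\cP_n,\xi_n)$ for large $n$. If $\xi<1/2$, the function $f_k$ of the group $(a_n,b_n]$ is at most $(u/b_n)^{1-\xi_n}$, so dominated convergence applies there. If $\xi\ge1/2$, both $g_n$ and $h'$ vanish there in the limit. On $(b_n,1]$ the preliminary remarks apply. Hence $g_n\to h'$, which proves \eqref{eq:claim}.

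Along a further subsequence, let $h''$ be the weak limit of $h(\cP_n,\xi_n)$. Apply \eqref{eq:claim} also with equal partitions, and note that $H(\cP_n,\xi_n')\subset H(\cP_n',\xi_n')$. This shows that each $g\in\{h',h''\}$ is a strong limit of elements of $H(\cP_n,\xi_n)$, and also of elements of $H(\cP_n',\xi_n')$. Passing to the limit in the normal equations gives $\ip{1-h'}g=\ip{1-h''}g=0$. Therefore $h'=h''$. Moreover $\|h_n'\|^2=\ip1{h_n'}\to\ip1{h'}=\|h'\|^2$, so the convergence is strong. The same holds for $h(\cP_n,\xi_n)$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:J}]
Let $a<b=u_{K-1}$ be knots with $b$ bounded away from $0$. Let $\phi=w/u$ be the basis function at $b$ for the partition $\{0,a,b,1\}$. On $(a,b]$ the function $w$ is concave, and on $(b,1]$ it is at least $c(1-u)/(1-b)$. Hence
\begin{equation}\label{eq:slope}
\ip1\phi\ge\int w\ge c(1-a),
\end{equation}
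locally uniformly in $\xi$. We have $\|\phi\|^2\le1/a$ if $a>0$, and $\|\phi\|^2\le C/b$ if $a=0$ and $\xi<1/2$. In both cases $\phi\in H(\cP,\xi)$, so $J\ge\ip1\phi^2/\|\phi\|^2$. This proves sufficiency in (i) and (ii).

For necessity, suppose that the condition fails, and pass to a subsequence along which the quantity in it tends to $0$ and $h$ converges in $L^2$. In (i) the last group fills $(0,1)$ in the limit and $s(1)=0$, so $h\to0$ by \eqref{eq:gap}. In (ii) we may assume that $u_{K-1}\to b$, and then $\cP_\infty=\{0,b,1\}$. If $b\in\{0,1\}$, \eqref{eq:gap} again gives $h\to0$. Otherwise it gives $h\to0$ on $(0,b)$ and $\lambda_{K-1}\to0$, so $h\to0$ on $G_K$ as well.

For (iii), suppose that the group lengths tend to $0$. Interpolating $ug(u)$ shows that each $g\in C_c^\infty(0,1)$ is a limit of elements of $H(\cP,\xi)$, so $h\to1$. Conversely, a group of length at least $c$ contains an interval of length $c/2$ within $[c/2,1]$. There $u$ has $L^2$ distance bounded below from the affine functions of a primitive of $u^{-\xi}$, because $\xi>0$. So $1-J=\|1-h\|^2$ is bounded below.
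\end{proof}

The next proofs share some notation. For $u\in(0,1]$ let $i(u)=\lceil mu\rceil$ and
\[
M(u)=\sum_{j=i(u)}^{m-1}\frac{E_j-1}j,\qquad d(u)=\sum_{j=i(u)}^{m-1}\frac1j+\log u,\qquad X=M+d.
\]
Then $v(u):=U_{i(u)}/p=(U_m/p)\,ue^{-X(u)}$, and $U_m/p\pto1$. Let $D(x)=\min\{x^{-1},x^{-1/4}\}$. We have $0\le d(u)-\log(mu/i(u))\le1/i(u)$ and $\E M(u)^2\le2/i(u)$. Therefore
\begin{equation}\label{eq:Xmom}
|d(u)|\le CD(mu),\qquad\E X(u)^2\max\{1,(mu)^{-1/8}\}\le CD(mu).
\end{equation}
By Kolmogorov's maximal inequality, $\sup|M|=O_p(1)$, and for each $\delta>0$
\begin{equation}\label{eq:Xsup}
\sup_uX(u)\le O_p(1),\qquad\sup_{u\ge\delta}|X(u)|=O_p(m^{-1/2}).
\end{equation}
Hence $1/v(u)\le O_p(1)/\max\{u,1/m\}$ uniformly in $u$, and $v(u)-u\pto0$ uniformly on $[\delta,1]$.

For any $\xi'>0$, we have $Y_{(i(u))}=C_nu^{-\xi'}e^{\eta(u)}$, where $C_n$ does not depend on $u$ and
\[
\eta(u)=\xi X(u)+\zeta_n(v(u))+(\xi'-\xi)\log u.
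\]
Since $T_k=m\int_{G_k}Y_{(i(u))}\,du$, summation by parts gives, for $\sum c_k\phi_k\in H(\cP,\xi')$,
\begin{equation}\label{eq:parts}
\sum_kc_k(L_k-\ell_k(\xi'))=\sum_{k=1}^K(c_k-c_{k-1})\log\int_{G_k}e^\eta\,df_k.
\end{equation}
Here $c_0=c_K=0$, and $c_1=0$ if $\xi'\ge1/2$. The spline $\sigma=\sum c_kw_k$ has $d\sigma=(c_k-c_{k-1})\,df_k$ on $G_k$. For any probability measure $df$, Jensen's inequality and $\log x\le x-1$ give
\begin{equation}\label{eq:jensen}
0\le\log\int e^\eta df-\int\eta\,df\le\int\eta^2e^{\eta_+}df,\qquad\left|\log\int e^\eta df\right|\le\int|\eta|e^{\eta_+}df.
\end{equation}

\begin{proof}[\bf Proof of Lemma \ref{lem:linear}]
Take $\xi'=\xi_n$. Summing \eqref{eq:V} over dyadic intervals and using dominated convergence, we obtain $\int u^{-3/8}|d\sigma_n|\le C$ and
\begin{equation}\label{eq:D}
\sqrt m\int D(mu)\,|d\sigma_n|\le C\sum_{j\in\mathbb Z}\min\{2^{-j/2},2^{j/4}\}\,\varepsilon(\min\{1,2^j/m\})\to0.
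\end{equation}
By Assumption \ref{a:2}, $|\zeta_n(v(u))|\le O_p(m^{-1/2})\max\{u,1/m\}^{-1/8}$. Together with \eqref{eq:Xsup} and $(\xi_n-\xi)\log m\to0$, this gives $e^{\eta_+}\le O_p(1)\max\{1,(mu)^{-1/8}\}$. Thus \eqref{eq:Xmom} and \eqref{eq:D} imply
\[
\int\eta^2e^{\eta_+}|d\sigma_n|=o_p(m^{-1/2})+O_p(m^{-1})+O_p(m^{-2/3}).
\]
By \eqref{eq:jensen}, the quantity \eqref{eq:parts} equals $\int\eta\,d\sigma_n+o_p(m^{-1/2})$.

It remains to integrate the terms of $\eta$. We have $\int\log u\,d\sigma_n=-\ip1{g_n}$, and $\int d(u)\,d\sigma_n=o(m^{-1/2})$ by \eqref{eq:D}. Next, $\sqrt m\,\zeta_n(v(u))\pto z(u)$ uniformly on $[\delta,1]$, while the integral over $(0,\delta)$ is $O_p(1)\delta^{3/8}$. Hence $\sqrt m\int\zeta_n(v(u))\,d\sigma_n=\int z\,d\sigma_n+o_p(1)$. Finally,
\[
\sqrt m\int M\,d\sigma_n=\sqrt m\sum_{j<m}\frac{E_j-1}j\,\sigma_n(j/m)=\Delta_n(g_n^\sharp),
\]
where $g_n^\sharp(u)=g_n(i(u)/m)$. On $[\delta,1]$ the variation of $g_n$ is bounded, so $g_n^\sharp-g_n\to0$ in $L^2(\delta,1)$. Applying \eqref{eq:inv} to the right half of each interval $((j-1)/m,j/m]$ gives $\|g_n^\sharp\|_{L^2(0,\delta)}\le C\|g_n\|_{L^2(0,\delta+1/m)}$, which is uniformly small by compactness. So $\|g_n^\sharp-g_n\|\to0$.
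\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:indep}]
It suffices to argue along a subsequence on which $1-h\to r$ in $L^2$.

\emph{Step 1: refining the table.} For $\delta\in\{1/2,1/3,\dots\}$, form $\cP^\delta$ by adding the knots $i/m$ for $i\le\lceil\delta m\rceil$, and then splitting every group of length at most $\delta$ into single earners. Call the groups with more than one earner \emph{blocks}. They lie in $[\delta,1]$ and are longer than $\delta$. The log ratios $L^\delta$ of the refined table determine $L$.

By a diagonal argument we may assume the following for each $\delta$. The number of blocks is eventually constant, as is the pattern of endpoints they share with each other and with $1$. The endpoints converge, and $1-h(\cP^\delta,\xi)\to r^\delta$ in $L^2$. Then $\|r^\delta-r\|\to0$ as $\delta\to0$, since otherwise some sequence $\delta_n\to0$ would contradict Lemma \ref{lem:stable}. As $\psi$ is Lipschitz and $\E|\Delta_n(g)|\le\|g\|$, it is enough to show for fixed $\delta$ that
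\begin{equation}\label{eq:goal}
\E\left|\E[\psi(\Delta_n(r^\delta))\mid L^\delta]-\E\psi(\|r^\delta\|Z)\right|\to0.
\end{equation}
We may assume that $r^\delta\ne0$.

From now on, groups and basis functions refer to $\cP^\delta$. Let $\cA$ index the block endpoints other than $1$. For $k\in\cA$, the function $\phi_k$ converges in $L^2$ to some $\bar\phi_k$ supported on the limiting blocks. These limits are linearly independent, because $f$ and $1-f$ are independent on each block. Let $\bar\Gamma$ be their Gram matrix. We have:
\begin{itemize}
\item[(a)] $r^\delta$ vanishes off the limiting blocks;
\item[(b)] $r^\delta$ is bounded;
\item[(c)] $\ip{r^\delta}{\bar\phi_k}=0$ for $k\in\cA$.
\end{itemize}
For (a), any smooth function compactly supported in $(0,1)$ away from the limiting blocks is a limit of elements of $H(\cP^\delta,\xi)$, so it is orthogonal to $r^\delta$. Property (b) follows from (a) and Lemma \ref{lem:var}, and (c) is the limit of the normal equations. The rest of the proof uses only (a)--(c).

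\emph{Step 2: a motion that preserves the table.} Since $F$ is Pareto, $Y_{(j)}=Y_{(m)}\exp(\xi\sum_{i=j}^{m-1}E_i/i)$, so $L^\delta$ is a smooth function of the $E_i$. Writing $\partial_i=\partial/\partial E_i$, we have
\[
\partial_iL_k^\delta=\frac\xi m\Phi_k(i),\qquad\Phi_k(i)=\frac miW_k(i).
\]
If rank $i$ is in group $k$, then $W_k(i)$ is the fraction of that group's income held by ranks $\le i$. If it is in group $k+1$, then $W_k(i)$ is the fraction of that group's income held by ranks $>i$. Otherwise $W_k(i)=0$.

Let $\cI$ be the set of $i$ such that ranks $i$ and $i+1$ are in the same block. For $i,j\in\cI$, we have $\Phi_k(i)=0$ unless $k\in\cA$, and $0\le\Phi_k(i)\le1/\delta$, and $|\partial_j\Phi_k(i)|\le C/m$. By \eqref{eq:Xsup}, $\max_{i\in\cI}|\Phi_k(i)-\phi_k(i/m)|\pto0$. Let $r_i$ be the mean of $r^\delta$ over $((i-1)/m,i/m]$. For $k,l\in\cA$ define
\[
A_{kl}=\frac1m\sum_{i\in\cI}E_i\Phi_k(i)\phi_l(i/m),\qquad e_k=\frac1m\sum_{i\in\cI}E_i\Phi_k(i)r_i.
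\]
By the law of large numbers and (a)--(c), $A\pto\bar\Gamma$ and $e\pto0$. All entries are bounded by $C\bar E$, where $\bar E=m^{-1}\sum_{i\in\cI}E_i$ has bounded moments of every order. Their derivatives $\partial_j$, $j\in\cI$, are bounded by $C(1+\bar E)/m$. Put
\[
y_i=a_0r_i-\sum_{l\in\cA}a_l\phi_l(i/m),\qquad a_0=\frac{\det A}{\det\bar\Gamma},\qquad(a_l)_{l\in\cA}=\frac{\operatorname{adj}(A)\,e}{\det\bar\Gamma},
\]
and $\cD=m^{-1/2}\sum_{i\in\cI}E_iy_i\partial_i$. Since $A\operatorname{adj}(A)=(\det A)I$, we have $\sum_{i\in\cI}E_i\Phi_k(i)y_i=0$ for every $k$. That is,
\begin{equation}\label{eq:tangent}
\cD L^\delta=0\quad\text{exactly}.
\end{equation}
The coefficients $a_0$ and $a_l$ are polynomials in $(A,e)$. Hence $a_0\to1$ and $a_l\to0$ in mean square, and $|\partial_iy_i|\le C(1+\bar E)^C/m$.

\emph{Step 3: integration by parts.} For bounded $C^1$ functions $B$ of the $E_i$ with bounded gradient, $\E[\cD B]=\E[B\Theta]$, where
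\[
\Theta=m^{-1/2}\sum_{i\in\cI}\left((E_i-1)y_i-E_i\partial_iy_i\right).
\]
There is no boundary term because of the factor $E_i$ in $\cD$. Let $\Delta=m^{-1/2}\sum_{i\in\cI}r_i(E_i-1)$ and $\varsigma=\|r^\delta\|$. By (a), $\Delta=\Delta_n(r^\delta)+o_p(1)$. Step 2 gives
\[
\E|\Theta-\Delta|\to0,\qquad\cD\Delta=\frac1m\sum_{i\in\cI}E_iy_ir_i\to\varsigma^2\quad\text{in mean}.
\]
Stein's equation $\varsigma^2\vartheta'(x)-x\vartheta(x)=\psi(x)-\E\psi(\varsigma Z)$ has a $C^1$ solution with $\vartheta$ and $\vartheta'$ bounded. Let $q=q(L^\delta)$ be smooth and compactly supported with $|q|\le1$. By \eqref{eq:tangent}, $\E[q\vartheta(\Delta)\Theta]=\E[q\vartheta'(\Delta)\cD\Delta]$. Therefore
\[
\left|\E[q\,(\psi(\Delta)-\E\psi(\varsigma Z))]\right|\le\sup|\vartheta'|\,\E|\cD\Delta-\varsigma^2|+\sup|\vartheta|\,\E|\Theta-\Delta|.
\]
The right-hand side tends to $0$ and does not involve $q$. By density the bound holds for all measurable $q$ with $|q|\le1$, which is \eqref{eq:goal}.
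\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:pilot}]
Take $\xi'=\xi$ in $\eta$. Under Assumption \ref{a:1}, the bounds $|X(u)|,|\log v(u)|\le O_p(1)+|\log u|$ and \eqref{eq:Xsup} give
\begin{equation}\label{eq:first}
\sup_uu^{1/4}|\eta|e^{\eta_+}=O_p(1),\qquad\sup_{u\ge\delta}|\eta|\pto0.
\end{equation}
Under Assumption \ref{a:2}, $\sup_{u\ge\delta}|\eta|=O_p(m^{-1/2})$ and $\sup\eta_+=O_p(1)$, and \eqref{eq:Xmom} gives $\int|\eta|u^{-1/2}du=O_p(m^{-1/2}\log m)$.

By Lemma \ref{lem:J}, $b=u_{K-1}$ is bounded away from $0$. Let $L(a)$ and $\ell(a;x)$ be the logarithms of the two sides of \eqref{eq:pilot}. Then $L(a)-\ell(a;\xi)$ is a difference of two terms $\log\int e^\eta df$. Suppose that $a$ is bounded away from $0$, or that $a=0$ and $\xi\le1/2$, in which case $df\le Cu^{-1/2}du$ on $(0,b]$. By \eqref{eq:jensen}, the difference is $o_p(1)$ under Assumption \ref{a:1} and $O_p(m^{-1/2}\log m)$ under Assumption \ref{a:2}. By \eqref{eq:slope}, $\partial\ell(a;x)/\partial x\ge c(1-a)$ locally uniformly in $x$. So $\bar\xi(0)$ has the claimed accuracy if $\xi\le1/2$. By Lemma \ref{lem:J}(ii), the other candidate has it if $\xi\ge1/2$.

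It remains to show that $\bar\xi(0)>1/2$ with probability tending to one when $\xi>1/2$. Let $a$ be the multiple of $1/m$ nearest to a small constant, and define $L(a)$ from the latent incomes. Then $L(0)\ge L(a)=\ell(a;\xi)+o_p(1)$, and
\[
\ell(a;\xi)\ge\ell(0;1/2)+\log(1-\sqrt{a/b})+c(\xi-1/2).
\]
For small $a$ this exceeds $\ell(0;1/2)$ by a positive constant.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:consistent}]
By Lemmas \ref{lem:pilot} and \ref{lem:stable}, $\tilde\xi\pto\xi$ and $J(\cP,\tilde\xi)-J\pto0$. The bounds \eqref{eq:first} remain true with $\xi'=\tilde\xi$. By \eqref{eq:parts} and \eqref{eq:jensen}, the sum in \eqref{eq:est} is at most $\int|\eta|e^{\eta_+}|d\tilde s|$ in absolute value, where $\tilde s=uh(\cP,\tilde\xi)$. By \eqref{eq:V} and \eqref{eq:first}, this is at most $O_p(1)\delta^{1/4}+o_p(1)$ for every $\delta>0$, where the $O_p(1)$ term does not depend on $\delta$.
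\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:LAN}]
Pass to a subsequence along which $t$ and $h$ converge. The vector $L$ is a function of the spacings $i\log(Y_{(i)}/Y_{(i+1)})$, $i<m$, which are i.i.d.\ exponential with rate $\alpha_t$. Their likelihood ratio is
\[
R_n=\prod_{i<m}\left(1-\frac t{\sqrt m}\right)e^{tE_i/\sqrt m}=\exp\left(t\Delta_n(1)-\frac{t^2}2+o_p(1)\right),
\]
and $d\mathbb P_{n,t}/d\mathbb P_{n,0}=\E[R_n\mid L]$. By Lemma \ref{lem:linear}, the statistic $\widehat\Delta=\alpha\sqrt m\sum_k\lambda_k(L_k-\ell_k(\xi))$ equals $\Delta_n(h)+o_p(1)$. Thus $R_n=A_nB_n+o_p(1)$, where
\[
A_n=e^{t\widehat\Delta-t^2J/2},\qquad B_n=e^{t\Delta_n(1-h)-t^2(1-J)/2}.
\]
Since $\ip h{1-h}=0$, the pair $(A_n,B_n)$ converges in distribution to independent, possibly degenerate, lognormal variables $(A,B)$ with mean one. As $\E R_n=1=\E[AB]$, the sequence $R_n$ is uniformly integrable. Hence
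\[
\lim_{c\to\infty}\limsup_{n\to\infty}\E|R_n-(A_n\wedge c)(B_n\wedge c)|=0.
\]
Now $A_n$ is a function of $L$, and Lemma \ref{lem:indep} gives $\E[B_n\wedge c\mid L]\to\E[B\wedge c]$ in mean. Letting $c\to\infty$ yields $\E[R_n\mid L]=A_n+o_p(1)$, which is \eqref{eq:LAN}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:levels}]
Choose $\kappa<\kappa_1<\kappa_2<\kappa_3$ with $\limsup\kappa_3p<1$, and let $f$ be the analogue of $f_k$ for the interval $(1,\kappa_3]$. For $\beta\in\mathbb R$, let $g_\beta$ equal $1$ on $(0,\kappa_1]$, equal $0$ beyond $\kappa_3$, and be constant on each of $(\kappa_1,\kappa_2]$ and $(\kappa_2,\kappa_3]$. Choose the two constants so that
\begin{equation}\label{eq:g}
\int_1^{\kappa_3}g_\beta\frac fu\,du=0,\qquad\int_1^{\kappa_3}g_\beta\frac{1-f}u\,du=-\beta.
\end{equation}
This system has a unique solution, affine in $\beta$, because $f/(1-f)$ is strictly increasing. Take $g=g_\beta$ with $\beta=\int_{G_K}(1-h)f_K\,du/u$. This is bounded because $u_{K-1}$ stays away from $0$. Under $F_{n,t}$, let $\log Y$ have hazard rate $\alpha(1-tg(e^{-\alpha x}/p)/\sqrt m)$ at $x\ge0$. Then $F_{n,0}$ is Pareto, and $F_{n,t}$ is Pareto with exponent $\alpha_t$ on a top fraction $\kappa_1p(1+o(1))$.

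With $U_{n+1}=1$, the log likelihood ratio of the whole sample is
\[
\sum_{i=1}^n\left[\log\left(1-\frac{tg(U_i/p)}{\sqrt m}\right)+\frac t{\sqrt m}\,i\int_{U_i}^{U_{i+1}}g(v/p)\frac{dv}v\right].
\]
Here $i\int_{U_i}^{U_{i+1}}g(v/p)\,dv/v=g(U_i/p)E_i$, except for at most three indices, which contribute $O_p(\log m/\sqrt m)$ to the sum. Also $g(U_i/p)=g(i/m)$, except on runs of $O_p(\sqrt m)$ indices next to the points $\kappa_jm$. By Kolmogorov's inequality, the sums of $E_i-1$ over these runs are $O_p(m^{1/4})$. Let $\bar m=\lceil\kappa_3m\rceil+1$, and extend $\Delta_n$ to $i<\bar m$ and the norm to $(0,\kappa_3)$. The log likelihood ratio is then $t\Delta_n(g)-t^2\|g\|^2/2+o_p(1)$, and $\ip{g-h}h=0$.

Append to the table the group of ranks $m+1,\dots,\bar m-1$ and the single rank $\bar m$. The data are functions of the log ratios $L^+$ of this table and of $(Y_{(\bar m)},\dots,Y_{(n)})$. Under $F_{n,0}$ the latter vector is independent of $E_1,\dots,E_{\bar m-1}$. So the proof of Theorem \ref{thm:LAN} applies once Lemma \ref{lem:indep} is shown for $\Delta_n(g-h)$ given $L^+$.

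Refine the first $K$ groups as in Step 1 of that lemma, along a subsequence where $u_{K-1}$ converges. Extend $r^\delta$ to $(1,\kappa_3]$ by $g_{\beta^\delta}$, where $\beta^\delta=\lim_n\int_{G_K}r^\delta f_K\,du/u$. For small $\delta$, the group $G_K$ is either a block or is split into single earners, and in the second case $\beta^\delta=0$ by (a). The appended group is one more block, and \eqref{eq:g} gives (c) at its two endpoints. So (a)--(c) hold, and Steps 2 and 3 apply. As $\delta\to0$ we have $\beta^\delta\to\lim_n\beta$, so the extended $r^\delta$ tends to the limit of $g-h$. This proves \eqref{eq:LAN}. The proof of Corollary \ref{cor:bound}(i) is unchanged.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:two}]
Let $k=m_1$ and $a=1/\xi_t$. The variable $\bar Y=T_1/(kY_{(k+1)})$ is distributed as the mean of $k$ independent Pareto variables with exponent $a$ and minimum $1$. It is independent of $T_2/Y_{(k+1)}$. Let $c_k=\int_{1/k}^1u^{-\xi_t}du$. Let $\tau_k=k^{\xi_t-1}$ if $\alpha<2$, and $\tau_k=(\log k/k)^{1/2}$ if $\alpha=2$. We first show that $Z_k=(\bar Y-c_k)/\tau_k$ converges in total variation to a limit that does not depend on $t$.

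Let $\chi$ be the characteristic function of one summand, and let $\omega=y/(k\tau_k)$. For fixed $y$ we have $k|\chi(\omega)-1|^2\to0$, so
\[
\log\E e^{\mathrm iyZ_k}=k\int_1^\infty\left(e^{\mathrm i\omega x}-1-\mathrm i\omega x1\{x\le k^{\xi_t}\}\right)ax^{-a-1}dx+o(1).
\]
If $\alpha<2$, rescaling $x$ by $k^{\xi_t}$ shows that this tends to the stable exponent $\int_0^\infty(e^{\mathrm iyx}-1-\mathrm iyx1\{x\le1\})\alpha x^{-\alpha-1}dx$. If $\alpha=2$, then $(a-2)\log k\to0$, and it tends to $-y^2/2$.

The difference of two summands has density at least $cx^{-a-1}$ for $x\ge1$. Hence $1-|\chi(\omega)|^2\ge c\omega^2\int_1^{1/|\omega|}x^{1-a}dx$ for $|\omega|$ below a small $\omega_0$. This gives $|\chi(\omega)|^k\le\exp(-c|y|^c)$ when $|y|\ge1$ and $|\omega|\le\omega_0$. For $|\omega|>\omega_0$ we have $|\chi(\omega)|\le\min\{1-c,C/|\omega|\}$, so the integral of $|\chi|^k$ over these $y$ is exponentially small. By Fourier inversion the densities converge, and Scheff\'e's lemma gives convergence in total variation.

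By \eqref{eq:Xsup} applied to the second group,
\[
L_1-\ell^*(\xi_t)=\log(1+\tau_kZ_k/c_k)+O_p(m^{-1/2}),
\]
and the last term is independent of $Z_k$. Let $\varsigma_m$ equal $\nu_m$, $\log m$, or $1$ according as $\alpha>1$, $\alpha=1$, or $\alpha<1$. Then $\varsigma_m\tau_k/c_k$ tends to a positive constant and $\varsigma_m=o(\sqrt m)$. So $\varsigma_m(L_1-\ell^*(\xi_t))$ converges in total variation to a variable $Z^*$ whose density is positive on a half-line and does not depend on $t$.

The derivative of $\ell^*$ is the difference between the means of $-\log u$ under the densities proportional to $u^{-x}$ on $(1/m,u_1)$ and on $(u_1,1)$. It is positive. For $x=\xi+O(1/\nu_m)$ it is asymptotic to a positive constant, to $\frac12\log m$, or to $\log m$ in the three cases. Therefore, for some $c^*>0$,
\[
\varsigma_m(L_1-\ell^*(\xi))\to Z^*+c^*t\quad\text{in total variation}.
\]
Inverting the increasing function $\ell^*$ gives the rate $\nu_m$. For $\alpha>1$ we have $\ell_1-\ell^*=O(m^{\xi-1})=O(1/\nu_m)$ at these $x$, so the simple estimator has the same rate. Finally, the laws of $Z^*$ and $Z^*+c^*$ are not mutually singular, so no test separates $t=0$ from $t=1$ with vanishing errors. An estimator with error $o_p(1/\nu_m)$ at both points would provide one.
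\end{proof}

\end{document}
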